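\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rel}[1]{\langle #1\rangle}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1:}\ }

\title{Transitive Closures of Octagonal Relations:\\ Optimal Size in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The transitive closure of an octagonal relation is known to be computable in polynomial time as an existential Presburger formula. For $N$ variables, the known construction produces $O(N^8)$ conjuncts in $O(N^{12})$ steps. We construct a formula of $O(N^2w)$ bits, where $w\geq\log N$ bounds the bit length of the constants. This is linear in the size of a dense input, and optimal up to a constant factor in the worst case. The construction is deterministic and reduces to $O(w\log N)$ min-plus matrix products. For polynomially bounded constants it takes $O(N^{2.993})$ operations.
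\end{abstract}

\section{Introduction}

This paper determines the worst-case size of {\em closed forms} of {\em difference bounds} (DB) and {\em octagonal} relations, and computes closed forms of that size in subcubic time. An octagonal relation is a conjunction of constraints $\pm x\pm y\leq c$ on the current values $\x$ and the next values $\x'$ of $N$ integer variables. In a DB relation, every constraint has the form $x-y\leq c$. A closed form of $R$ is a formula $\widehat R(k,\x,\x')$ that defines the power $R^n$ whenever $k$ is set to an integer $n\geq1$. It summarizes a loop with body $R$ exactly, and $\exists k\geq1\,.\,\widehat R$ defines the transitive closure $R^+$.

Kone\v{c}n\'y \cite{konecny} proved that an existential Presburger closed form can be computed in polynomial time. His construction ranges over $O(N^8)$ classes of path schemes, and his analysis gives $O(N^{12})$ steps. The relation itself has only $O(N^2)$ constraints.

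Our main result (Theorem~\ref{th:main}) closes this gap. Suppose that the constants of $R$ have at most $w$ bits, where $w\geq\log_2N$. Then $R$ has an existential closed form of $O(N^2w)$ bits, and no smaller order is possible in general. A deterministic algorithm finds this formula with $O(w\log N)$ min-plus products of $N\times N$ matrices and $N^{2+\varepsilon}w^{O(1)}$ further bit operations, for any fixed $\varepsilon>0$. For comparison, computing the constraint matrix of $R^2$ already requires one such product. With the recent subcubic min-plus algorithms \cite{avw,ez}, the total is $O(N^{2.993})$ operations when the constants are bounded by a polynomial in $N$.

\subsubsection{Overview}

After recalling DB relations (Section~\ref{sec:db}), we study the {\em one-directional} ones, whose powers are min-plus powers of a matrix (Section~\ref{sec:one}). Apart from its first and last $N^2$ edges, a minimal path can be made to follow one of a few disjoint cycles. We find these cycles by a binary search on cycle means which also partitions the vertices, so that all branches of the search share the same matrix products.

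Section~\ref{sec:norm} reduces two-directional relations to one-directional ones. Together, the two results describe all powers beyond the $4N^2$-th by two DB relations and two weighted partial permutations, in $O(N^2w)$ bits.

The first $4N^2$ powers are the remaining obstacle (Section~\ref{sec:closed}). Repeated squaring describes them with $\Theta(\log N)$ matrices, a logarithmic factor too many. We show that, in Presburger arithmetic, imposing a DB constraint on $N^{\Omega(1)}$ different tuples takes only $O(N^2w)$ bits. The exponent can then be written in base $N^{\Omega(1)}$, and a constant number of matrices suffices.

Section~\ref{sec:oct} extends the result to octagonal relations and gives the lower bound. Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\subsubsection{Related work}

Presburger definability of $R^+$ was established in \cite{cj,bil} for DB relations and in \cite{bgi} for octagonal ones. Periodicity of the powers gives closed forms of exponential size \cite{cav10} and the NP-completeness of reachability in flat counter machines \cite{bik}. The closest work is \cite{konecny}, and we know of no later improvement of its bounds. The reduction in Section~\ref{sec:norm} is a variant of its normalization theorem and uses its idea of shortening or pumping a corner. We include a full proof of the variant.

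Expansions of large tropical matrix powers along cycles of extremal mean are due to Nachtigall \cite{nachtigall} and Sergeev and Schneider \cite{csr}. Nishida \cite{nishida} computes such an expansion in $O(N^3)$ time, and Almagor et al.\ \cite{almagor} give a related normal form for unary weighted automata. The cycle exchange in Section~\ref{sec:one} comes from these works. The new part of that section is the reduction of cycle selection to min-plus products. Combining \cite{konecny}, \cite{nishida} and repeated squaring would give size $O(N^2w\log N)$ in roughly cubic time; we improve on both of these bounds.

The sharing construction in Section~\ref{sec:closed} borrows three ideas from matrix algorithms: the greedy preprocessing of Larsen and Williams \cite{lw}, the description of entries by a few matrices of additive rank one \cite{cvx,fischer}, and Matou\v{s}ek's bucketing for dominance products \cite{matousek}. In Section~\ref{sec:oct}, the rounding of half-integral solutions is standard (cf.\ \cite{lm}). A shifting argument lets us drop the consistency hypothesis under which \cite{term,konecny} pass from octagonal to DB relations.

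\section{Preliminary Definitions}

Let $N\geq2$ and let $\x=(x_1,\dots,x_N)$ be integer variables, with copies $\x'$ and $\x^{(p)}$ for $p\in\zed$. We identify a formula with the relation it defines, and $R_1\circ R_2$ means $R_1$ followed by $R_2$. A {\em run} of $R$ is a sequence of valuations in which consecutive ones are related by $R$.

An {\em existential formula} is a Boolean combination of linear inequalities over $\zed$, preceded by existential quantifiers. We also write these quantifiers under $\wedge$ and $\vee$, since they can be moved to the front. The {\em size} of a formula is its length in bits, with constants and indices of variables written in binary. The integer $w\geq\max(2,\log_2N)$ is such that all constants of the input have absolute value less than $2^w$. The input has at most one atom for each left-hand side, so its size is $O(N^2w)$.

The {\em min-plus product} is given by $(U\otimes V)_{ij}=\min_l(U_{il}+V_{lj})$, and powers of matrices refer to it. By a {\em product} we mean one such operation on $N\times N$ matrices whose entries are $\infty$ or integers of $O(w)$ bits. Replacing $U_{il}$ by $NU_{il}+l-1$ and $V$ by $NV$ also yields a minimizing index $l$ for each entry. Fix $\varepsilon>0$; hidden constants may depend on it. A computation is {\em fast} if it is deterministic and consists of $O(w\log N)$ products and $N^{2+\varepsilon}w^{O(1)}$ further bit operations.

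Paths in weighted graphs may repeat vertices. We write $|\rho|$ for the number of edges of $\rho$ and $\omega(\rho)$ for its weight. A {\em cycle} is a non-empty closed path $\gamma$, and $\mean(\gamma)=\omega(\gamma)/|\gamma|$. It is {\em elementary} if only its endpoints coincide. The edges of any cycle can be partitioned into elementary cycles.

\section{Difference Bounds Relations}\label{sec:db}

A {\em DB constraint} $\phi$ is a conjunction of atoms $u-v\leq c$, where $u,v$ are variables and $c\in\zed$. Its {\em constraint graph} $\G_\phi$ has an edge from $u$ to $v$ of weight $c$ for each such atom. We use the following standard fact (see, e.g., \cite{mine}).

\begin{proposition}\label{prop:extend}
An integer valuation $f$ of a set $U$ of variables extends to an integer solution of $\phi$ if and only if $\G_\phi$ has no negative cycle and $f(u)-f(v)\leq\omega(\rho)$ for all $u,v\in U$ and all paths $\rho$ from $u$ to $v$.
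\end{proposition}

Minimal weights and negative cycles can be found by repeated squaring. Hence testing consistency, projecting and composing DB relations each take $O(\log N)$ products.

\subsubsection{Unfoldings}

For a DB constraint $R(\x,\x')$, let $\G_R^n$ be the constraint graph of $\bigwedge_{p=0}^{n-1}R(\x^{(p)},\x^{(p+1)})$. Let $\G_R^\infty$ be the analogous graph with $p$ ranging over $\zed$. The vertex $x_i^{(p)}$ has {\em position} $p$. A path of $\G_R^n$ is {\em extremal} if both its endpoints have positions in $\{0,n\}$.

If $R^n$ is consistent, its tightest constants are weights of paths with at most $N(n+1)$ edges. So for $n\leq N^{O(1)}$, the constraint $R^n$ has constants of $O(w)$ bits and can be computed with $O(\log^2N)$ products.

\subsubsection{Balanced relations}

Following \cite{konecny}, we call $R$ {\em balanced} if its atoms over $\x'$ alone are exactly the primed copies of its atoms over $\x$ alone. In that case $\G_R^n$ is the subgraph of $\G_R^\infty$ induced by the positions $0,\dots,n$. A path can then be {\em shifted}, by adding a constant to all its positions, as long as they stay in this range. Unbalanced relations are treated in Section~\ref{sec:oct}.

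\section{Powers of One-directional Relations}\label{sec:one}

An $N\times N$ matrix $A$ over $\zed\cup\{\infty\}$ defines the {\em one-directional} relation
\[ \rel A(\x,\x')\ \Leftrightarrow\ \bigwedge_{i,j}x_i-x'_j\leq A_{ij}. \]
By Proposition~\ref{prop:extend}, $\rel A\circ\rel{A'}=\rel{A\otimes A'}$. In this section, paths belong to the graph on $\{1,\dots,N\}$ whose edges are the finite entries of $A$, and these entries have $O(w)$ bits. Thus $(A^n)_{ij}$ is the minimal weight of a path of length $n$ from $i$ to $j$.

\begin{definition}
A set $\Gamma$ of cycles of length at most $N$ {\em covers} a cycle $c$ if some $\gamma\in\Gamma$ shares a vertex with $c$ and has $\mean(\gamma)\leq\mean(c)$. It is a {\em cover} if it covers every elementary cycle.
\end{definition}

\begin{lemma}\label{lem:cover}
There is a fast computation of a cover with $O(Nw)$ members.
\end{lemma}

The idea is to choose a threshold $\lambda$ and find all vertices on short cycles of mean at most $\lambda$. Elementary cycles of mean below $\lambda$ lie entirely inside this set. Those of larger mean are either covered at once or lie entirely outside it. The two subproblems therefore have disjoint vertex sets.

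The members of a cover may overlap, but a greedy selection extracts disjoint cycles which suffice for all large powers.

\begin{theorem}\label{th:one}
There is a fast computation of vertex-disjoint elementary cycles with the following property. If $S$ agrees with $A$ on the edges of these cycles and is $\infty$ elsewhere, then
\[ A^{2N^2+n}=A^{N^2}\otimes S^n\otimes A^{N^2}\qquad\text{for all }n\geq1. \]
\end{theorem}

A closed form of $\rel S$ is easy to write. Consider one of the cycles, with vertices $i_0,\dots,i_{\ell-1}$ indexed modulo $\ell$ and with weight $W$. Let $W_{a,r}$ be the weight of the $r$ edges that follow $i_a$. The cycle contributes the conjunct
\begin{equation}\label{eq:cycle}
\exists q\,.\,\bigvee_{r=0}^{\ell-1}\Big(k=\ell q+r\ \wedge\ \bigwedge_{a=0}^{\ell-1}x_{i_a}-x'_{i_{a+r}}\leq Wq+W_{a,r}\Big).
\end{equation}
The lengths $\ell$ add up to at most $N$, so the conjunction has size $O(N^2w)$.

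\section{Normalization of Paths}\label{sec:norm}

Let $R$ be a balanced DB constraint, and put $d=N^2$. We restrict $R$ to the states that have $d$ steps of past and $d$ steps of future:
\begin{align*}
I(\x)&\ \Leftrightarrow\ \exists\y,\z\,.\,R^d(\y,\x)\wedge R^d(\x,\z),\\
R_s(\x,\x')&\ \Leftrightarrow\ I(\x)\wedge R(\x,\x')\wedge I(\x').
\end{align*}
Both are DB constraints, and clearly
\begin{equation}\label{eq:pad}
R^{2d+n}=R^d\circ R_s^n\circ R^d\qquad\text{for all }n\geq1.
\end{equation}
Suppose that $R_s$ is consistent. Let $F_{ij}$ be the least $c$ such that $R_s$ implies $x_i-x'_j\leq c$, and let $B_{ij}$ be the least $c$ such that $R_s$ implies $x'_i-x_j\leq c$. An entry is $\infty$ if no such $c$ exists.

\begin{theorem}\label{th:norm}
For all $n\geq1$,
\[ R_s^n(\x,\x')\ \Leftrightarrow\ I(\x)\wedge\rel{F^n}(\x,\x')\wedge\rel{B^n}(\x',\x)\wedge I(\x'). \]
\end{theorem}

The right-hand side accounts directly for the paths that never retreat by more than $d$ positions. A longer retreat exposes two pieces of the path that can be removed or repeated together. Removing them shortens the retreat, and repeating them pushes the turning point to the end of the unfolding. One of the two operations does not increase the weight.

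\section{Closed Forms for Difference Bounds Relations}\label{sec:closed}

We keep the notation of Section~\ref{sec:norm}, and treat the exponents above and below $4d$ separately.

\subsection{Encoding Large Powers}

If $R_s$ is inconsistent, then all powers beyond the $2d$-th are empty, by \eqref{eq:pad}. Otherwise, let $S_F$ and $S_B$ be the matrices that Theorem~\ref{th:one} gives for $F$ and $B$. Put $P=R^d\circ R_s^d$ and $Q=R_s^d\circ R^d$.

\begin{proposition}\label{prop:large}
For all $n\geq1$,
\[ R^{4d+n}(\x,\x')\ \Leftrightarrow\ \exists\y,\z\,.\,P(\x,\y)\wedge\rel{S_F^n}(\y,\z)\wedge\rel{S_B^n}(\z,\y)\wedge Q(\z,\x'). \]
\end{proposition}
\begin{proof}
Let $M_n(\y,\z)$ be the conjunction of the two middle constraints. By \eqref{eq:pad}, it suffices to show that $R_s^{2d+n}=R_s^d\circ M_n\circ R_s^d$. The inclusion from left to right holds because $R_s^n\subseteq M_n$. Conversely, a pair $(\x,\x')$ in the right-hand side satisfies $I(\x)$, $I(\x')$,
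\[ \rel{F^d\otimes S_F^n\otimes F^d}(\x,\x')\quad\text{and}\quad\rel{B^d\otimes S_B^n\otimes B^d}(\x',\x). \]
By Theorem~\ref{th:one} these matrices are $F^{2d+n}$ and $B^{2d+n}$, so Theorem~\ref{th:norm} applies.
\qed
\end{proof}

Together with \eqref{eq:cycle}, this gives a formula $\mathit{Large}(k,\x,\x')$ of size $O(N^2w)$ that defines $R^k$ for $k>4d$. We take $\mathit{Large}$ to be false if $R_s$ is inconsistent.

\subsection{Sharing a Constraint between Many Tuples}

\begin{lemma}[Sharing]\label{lem:share}
There is an integer $t$, with $2\leq t\leq N$ and $\log t=\Omega(\log N)$, such that the following holds. For every DB constraint $\phi(\z)$ with $2N$ variables and $O(w)$-bit constants, the conjunction $\phi(\z^1)\wedge\dots\wedge\phi(\z^t)$ is equivalent to an existential formula of size $O(N^2w)$. This formula can be computed in $N^{2+\varepsilon}w^{O(1)}$ bit operations.
\end{lemma}

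A linear map can be applied to many vectors of small integers at once, by packing them into a single vector of long integers. Inequalities cannot be checked in this way, but the packing can be used to count. The next lemma reduces almost all the inequalities to comparisons within a few lists. The formula counts the inequalities that are left over, and then checks them one by one.

Let $(a_{uv})$ be an $m\times m$ matrix whose finite entries satisfy $|a_{uv}|<2^w$. A {\em solution} is a pair $x,y\in\zed^m$ with $x_u-y_v\leq a_{uv}$ for all $u,v$.

\begin{lemma}[Approximation]\label{lem:approx}
Given an integer $r\geq1$, one can compute in time polynomial in $m,w,r$ a number $K\leq1+(w+1)r^3$, vectors $\xi^\kappa,\eta^\kappa\in\zed^m$ with $O(w)$-bit entries for $1\leq\kappa\leq K$, and a label $\kappa(u,v)\in\{1,\dots,K\}$ for each finite entry, such that:
\begin{enumerate}
\item the number $b_{uv}=\xi_u^{\kappa(u,v)}-\eta_v^{\kappa(u,v)}$ is at most $a_{uv}$;
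\item for every solution, at most $2(w+1)m^2/r$ finite entries are {\em exceptional}, meaning that $x_u-y_v>b_{uv}$.
\end{enumerate}
\end{lemma}

\subsection{Encoding Small Powers}

Take $t$ from Lemma~\ref{lem:share}, and let $L$ be least such that $t^L>4d$. Then $L=O(1)$. For $0\leq i<L$, compute the DB constraint $T_i=R^{t^i}$. Define $\mathit{It}_i(n,\x,\x')$ as the disjunction of $n=0\wedge\x=\x'$ and
\begin{multline*}
n\geq1\ \wedge\ \exists\y^1,\z^1,\dots,\y^t,\z^t\,.\,\bigwedge_{j=1}^tT_i(\y^j,\z^j)\ \wedge\ \y^1=\x\\
\wedge\ \bigwedge_{j=1}^{t-1}\big((j<n\Rightarrow\y^{j+1}=\z^j)\wedge(j=n\Rightarrow\z^j=\x')\big).
\end{multline*}
For $0\leq n<t$ this defines $T_i^n$, because the unused copies of $T_i$ can repeat the first step. After applying Lemma~\ref{lem:share} to the conjunction of the $T_i$, its size is $O(N^2w)$. Let $\mathit{Small}(k,\x,\x')$ be
\begin{multline*}
\exists k_0,\dots,k_{L-1},\z_0,\dots,\z_L\,.\ k=\sum_{i<L}k_it^i\ \wedge\ \z_0=\x\ \wedge\ \z_L=\x'\\
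\wedge\ \bigwedge_{i<L}\big(0\leq k_i<t\ \wedge\ \mathit{It}_i(k_i,\z_i,\z_{i+1})\big).
\end{multline*}
It defines $R^k$ for $1\leq k\leq4d$, and has size $O(N^2w)$.

\subsection{Assembling the Closed Form}

\begin{theorem}\label{th:db}
For every balanced DB constraint $R$, there is a fast computation of an existential closed form of size $O(N^2w)$.
\end{theorem}
\begin{proof}
Take $(k\leq4d\wedge\mathit{Small})\vee(k>4d\wedge\mathit{Large})$. Computing $R_s$, $F$, $B$, $P$, $Q$ and the $T_i$ takes $O(\log^2N)$ products, and all their constants have $O(w)$ bits. Beyond this, we use Theorem~\ref{th:one} twice and Lemma~\ref{lem:share} a constant number of times.
\qed
\end{proof}

The constant factor that comes from Lemma~\ref{lem:share} is large. Taking $t=2$ and omitting that lemma gives a much simpler formula, with $O(N^2\log N)$ atoms and $O(N\log N)$ quantified variables.

\section{Octagonal Relations}\label{sec:oct}

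A {\em literal} is a variable or its negative. An {\em octagonal constraint} $R(\x,\x')$ is a conjunction of atoms $u-v\leq c$, where $u,v$ are literals and $c\in\zed$. This includes DB constraints and bounds on single variables. Balance is defined as before.

Treating the literals as independent variables gives a DB relation $\overline R$ on $2N$ variables \cite{mine}. Each atom $u-v\leq c$ of $R$ contributes the two atoms $u-v\leq c$ and $(-v)-(-u)\leq c$. Write $\overline\x=(x_1,-x_1,\dots,x_N,-x_N)$. If $R$ is balanced, then so is $\overline R$.

\begin{lemma}\label{lem:oct}
If $R$ is a balanced octagonal constraint, then $R^n(\x,\x')\Leftrightarrow\overline R^{\,n}(\overline\x,\overline{\x'})$ over the integers, for all $n\geq1$.
\end{lemma}

The lemma holds even if $R^n$ is empty, so there is no need to search for the first inconsistent power. We can now prove the main result.

\begin{theorem}\label{th:main}
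Let $N\geq2$ and $w\geq\max(2,\log_2N)$, and consider octagonal relations on $N$ variables with constants of absolute value less than $2^w$.
\begin{enumerate}
\item Every such relation has an existential closed form, and an existential definition of its transitive closure, of size $O(N^2w)$.
\item For any fixed $\varepsilon>0$, such formulas can be computed deterministically with $O(w\log N)$ products and $N^{2+\varepsilon}w^{O(1)}$ further bit operations.
\item For some such relation, every definition of its transitive closure has at least $(w-1)N^2$ bits. The same lower bound holds for closed forms.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $R$, obtain a balanced relation $R_b$ by adding the primed copy of each atom over $\x$ and the unprimed copy of each atom over $\x'$. The inner states of a run of $R$ satisfy both kinds of atoms. Hence $R^{n+2}=R\circ R_b^n\circ R$ for $n\geq1$, as in \cite{konecny}. Let $\Phi$ be the closed form of $\overline{R_b}$ given by Theorem~\ref{th:db}. By Lemma~\ref{lem:oct}, a closed form of $R$ is
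\begin{align*}
&(k=1\wedge R(\x,\x'))\ \vee\ (k=2\wedge\exists\z\,.\,R(\x,\z)\wedge R(\z,\x'))\\
&\vee\ \exists n\geq1,\z,\z'\,.\ k=n+2\wedge R(\x,\z)\wedge\Phi(n,\overline\z,\overline{\z'})\wedge R(\z',\x').
\end{align*}
Quantifying over $k\geq1$ defines $R^+$. This proves the first two claims.

For the third, consider the $2^{(w-1)N^2}$ matrices $A$ with $-2^w<A_{ij}\leq-2^{w-1}$ for all $i,j$. For $n\geq2$ every entry of $A^n$ is at most $-2^w$, so $\rel A^+=\rel A$. These relations are pairwise distinct, by Proposition~\ref{prop:extend}. There are fewer than $2^{(w-1)N^2}$ bit strings of length less than $(w-1)N^2$, and the claim follows.
\qed
\end{proof}

By \cite[Theorem~1.1]{ez}, the min-plus product of two real $N\times N$ matrices can be computed deterministically in $O(N^{2.9929729})$ operations, with unit cost for additions, subtractions and comparisons of reals. Infinite entries can be replaced by a large number. Taking $\varepsilon=1/2$ gives the following bound in that model.

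\begin{corollary}
The formulas of Theorem~\ref{th:main} can be computed in $N^{2.993}w^{O(1)}$ operations, and in $O(N^{2.993})$ operations if $w=O(\log N)$.
\end{corollary}

With randomization, the number of products can be made independent of $w$: it is $O(\log^2N)$ in expectation (Remark~\ref{rem:random}).

\section{Conclusions}\label{sec:concl}

The worst-case size of a closed form of an octagonal relation is $\Theta(N^2w)$, the same as that of the relation itself. The number of min-plus products needed to construct one is polylogarithmic when the constants are polynomially bounded.

Three questions remain open. We do not know whether relations with far fewer than $N^2$ atoms have closed forms of near-linear size. For constants of $o(\log N)$ bits, our upper and lower bounds differ by a factor of up to $\log N$. Finally, we have no superlinear lower bound on the running time.

\appendix

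\section{Remaining Proofs from Section~\ref{sec:one}}

\proofof{Lemma~\ref{lem:cover}}
After increasing $w$ by a constant factor, assume that the finite entries satisfy $|A_{uv}|<2^w$. The algorithm maintains a set $\Gamma$ of cycles and a list of pairs $(X,J)$, where the $X$ are disjoint sets of vertices and the $J$ are open intervals. The invariant is that every elementary cycle not covered by $\Gamma$ lies within some $X$ and has its mean in the corresponding $J$. Initially $\Gamma$ is empty, and the only pair is $(\{1,\dots,N\},(-2^w,2^w))$.

In one round, each pair $(X,J)$ receives a rational {\em pivot} $\lambda\in J$. Let $X^{\leq}$ be the set of vertices that lie on a cycle within $X$ of length at most $N$ and mean at most $\lambda$. Define $X^{<}$ in the same way with mean less than $\lambda$. For each vertex of $X^{\leq}$, add to $\Gamma$ a cycle that witnesses its membership. Then replace the pair by
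\[ (X^{<},\,J\cap(-\infty,\lambda))\quad\text{and}\quad(X\setminus X^{\leq},\,J\cap(\lambda,\infty)), \]
and drop pairs whose vertex set is empty.

To check the invariant, let $c$ be an elementary cycle within $X$ with mean in $J$. If $\mean(c)<\lambda$, then $c$ lies within $X^{<}$. If $\mean(c)\geq\lambda$ and $c$ meets $X^{\leq}$, then $c$ is now covered; this is always the case when $\mean(c)=\lambda$. Otherwise $c$ lies within $X\setminus X^{\leq}$ and $\mean(c)>\lambda$.

We use midpoints as pivots until the intervals have length at most $N^{-2}$, which takes $O(w)$ rounds. Each interval then contains at most one fraction with denominator at most $N$. We use this fraction as a last pivot, or drop the pair if there is none. A cycle not yet covered has its mean equal to this pivot, so after this round $\Gamma$ is a cover. Each round adds at most $N$ cycles.

It remains to implement a round. If $u,v$ belong to the same set $X$, with pivot $p/q$ and $q>0$, put $C_{uv}=qA_{uv}-p$. Put $C_{uv}=\infty$ otherwise. The finite entries of $C$ have $O(w)$ bits. Let $C_0$ be the entrywise minimum of $C$ and the min-plus identity. The diagonal entry of $C\otimes C_0^{N-1}$ at $v\in X$ is the least $C$-weight of a cycle through $v$, within $X$, of length at most $N$. Its sign decides membership in $X^{<}$ and in $X^{\leq}$. So $O(\log N)$ products serve all pairs at once. Each witnessing cycle is recovered from the minimizing indices in $O(N)$ steps.
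\qed

\begin{remark}\label{rem:random}
Random pivots give a cover with $O(\log^2N)$ products in expectation. Ignore the intervals. At the start of a round, remove from each $X$ the vertices that lie on no cycle within $X$; these are found by the test above with $\lambda=2^w$. For $v\in X$, let $\lambda_v$ be the least mean of a cycle through $v$, within $X$, of length at most $N$. Use $\lambda_v$ as the pivot, for a uniformly random $v\in X$. As in quicksort, both new sets have at most $3|X|/4$ vertices with probability at least $1/2$. Hence all sets are empty after $O(\log N)$ rounds in expectation.

To find the pivots, let $A_0$ be $A$ restricted to the edges within the sets $X$. Let $e$ be the row vector that is $0$ at the chosen vertices and $\infty$ elsewhere. The rows $e\otimes A_0^i$ for $i\leq N$ determine all the pivots. They take $O(\log N)$ products, since multiplying the first $2^j$ rows by $A_0^{2^j}$ gives the next $2^j$ (cf.\ \cite{kg}).
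\end{remark}

\proofof{Theorem~\ref{th:one}}
Compute a cover $\Gamma$ and scan its members in order of non-decreasing mean. If $\gamma\in\Gamma$ meets no cycle selected so far, decompose it into elementary cycles and select one whose mean is at most $\mean(\gamma)$. This takes $O(N)$ steps per member. The selected cycles form a vertex-disjoint family $\Sigma$, and $\Sigma$ covers every member of $\Gamma$.

Since $S\geq A$ entrywise, we have $A^{2N^2+n}\leq A^{N^2}\otimes S^n\otimes A^{N^2}$. For the converse, fix $i,j$ with $(A^{2N^2+n})_{ij}<\infty$. Call a path from $i$ to $j$ {\em optimal} if it has length $2N^2+n$ and attains this weight. Consider the pairs $(\rho,\gamma)$ in which $\rho$ is optimal and $\gamma\in\Gamma\cup\Sigma$ meets $\rho$. Such pairs exist, because an optimal path contains an elementary cycle. Choose one that minimizes $\mean(\gamma)$, preferring $\gamma\in\Sigma$ in case of a tie.

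An elementary cycle whose vertices lie on $\rho$ is covered by a member of $\Gamma$, and that member meets $\rho$. Hence every cycle whose vertices lie on $\rho$ has mean at least $\mean(\gamma)$.

Let $\ell=|\gamma|$, and cut $\rho$ into two parts at a visit to a vertex of $\gamma$. If a part has at least $\ell N$ edges, it visits some vertex at two times that are congruent modulo $\ell$. Remove the cycle between these visits, and repeat. We obtain parts $\sigma,\sigma'$, each of length less than $\ell N\leq N^2$. The removed cycles have total length $q\ell$ for some $q\geq1$, and total weight at least $q\,\omega(\gamma)$. Therefore $\rho'=\sigma\gamma^q\sigma'$ is optimal, where $\gamma$ is traversed from the cut vertex.

The path $\rho'$ visits every vertex of $\gamma$, so it meets a member of $\Sigma$ of mean at most $\mean(\gamma)$. By the choice of $(\rho,\gamma)$, it follows that $\gamma\in\Sigma$. Thus all edges of $\rho'$ other than the first and the last $N^2$ are edges of $S$, which proves the converse inequality.
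\qed

\section{Remaining Proofs from Section~\ref{sec:norm}}

\proofof{Theorem~\ref{th:norm}}
The implication from left to right follows from the definitions. For the converse, fix values of $\x$ and $\x'$ that satisfy the right-hand side, and place them at positions $0$ and $n$. A path of $\G_R^\infty$ with endpoints at these positions is {\em respected} if the value of its first vertex minus the value of its last vertex is at most its weight. A concatenation of respected paths is respected.

It suffices to prove that every extremal path of $\G_R^n$ is respected. Indeed, a negative cycle could be shifted so as to visit position $0$, and would not be respected. Proposition~\ref{prop:extend} then gives a run of length $n$ from $\x$ to $\x'$. Since its endpoints satisfy $I$, so do all its states, and it is a run of $R_s$.

A valuation that satisfies $I$ is the middle state of a run of length $2d$. Since $R$ is balanced, we get the following fact.
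\begin{itemize}
\item[$(*)$] If $\rho$ leads from $x_i^{(p)}$ to $x_j^{(p)}$ within the positions $[p-d,p+d]$, then $I(\x)$ implies $x_i-x_j\leq\omega(\rho)$.
\end{itemize}

A {\em right sweep} is a path of $\G_R^n$ that starts at position $0$, visits position $n$ at most in its last vertex, and is never more than $d$ positions to the left of a vertex that it visited earlier. A {\em left sweep} is the mirror image of this notion, starting at position $n$.

\smallskip\noindent{\em Claim 1. Every extremal sweep is respected.}

By symmetry, consider a right sweep. If it ends at position $0$, then it stays within $[0,d]$, and $(*)$ applies. If it ends at position $n$, cut it at its first visits to the positions $1,\dots,n-1$. Each of the $n$ pieces goes from some position $p$ back to $p$ within $[p-d,p]$, and then takes one edge to position $p+1$. If the piece leads from $x_i^{(p)}$ to $x_j^{(p+1)}$, its weight is at least $F_{ij}$, by $(*)$ and the definition of $R_s$. The claim now follows from $\rel{F^n}(\x,\x')$.

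\smallskip\noindent{\em Claim 2. If $\alpha$ is a sweep and $\alpha\beta$ is an extremal path of $\G_R^n$, then $\alpha\beta$ is respected.}

Taking $\alpha$ empty, this claim finishes the proof. We use induction on $|\beta|$, the base case being Claim~1. Let $\beta=e\beta'$, where $e$ is an edge. If $\alpha$ has reached the end opposite to its start, then it is respected, and we replace it by the empty sweep at its last vertex. By symmetry, we may therefore assume that $\alpha$ is a right sweep whose highest position is $h<n$.

If $\alpha e$ is a right sweep, the induction hypothesis applies. Otherwise, $e$ leads from position $h-d$ to position $h-d-1\geq0$. Write $\alpha=\alpha'\theta$, where $\theta$ is the longest suffix within $[h-d,h]$. It starts at position $h-d$, and the preceding vertex has position $h-d-1$. Since $\alpha$ is a right sweep, $\alpha'$ stays at positions at most $h-1$.

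Among the paths within $[h-d,h]$ that have the endpoints of $\theta$ and weight at most $\omega(\theta)$, choose $\theta'$ with the fewest edges. If $\theta'$ avoids position $h$, then $\alpha'\theta'e$ is a right sweep. The induction hypothesis, applied to this sweep and $\beta'$, then proves the claim.

Otherwise, fix a visit of $\theta'$ to position $h$. For each $p\in[h-d,h]$, let $u_p$ be the last visit to position $p$ at or before this visit, and let $v_p$ be the first one at or after it. There are $d+1>N^2$ positions. So there are $p<p'$ such that $u_p,u_{p'}$ are copies of the same variable, and so are $v_p,v_{p'}$. Cutting at $u_p,u_{p'},v_{p'},v_p$ gives
\[ \theta'=\eta\,\mu\,\tau\,\mu'\,\eta', \]
where $\tau$ stays within $[p',h]$ and visits position $h$. Put $s=p'-p$, so that $1\leq s\leq d$.

Deleting $\mu,\mu'$ and shifting $\tau$ by $-s$ gives a path with fewer edges and the same endpoints, still within $[h-d,h]$. By the choice of $\theta'$, we have $\omega(\mu)+\omega(\mu')<0$.

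Let $q$ be least such that $H=h+(q-1)s\geq n$. Then $q\geq2$ and $H<n+d$. Writing $\mu_c,\tau_c,\mu'_c$ for the shifts by $cs$, consider the path
\[ \pi=\alpha'\,\eta\ \mu_0\cdots\mu_{q-1}\ \tau_{q-1}\ \mu'_{q-1}\cdots\mu'_0\ \eta'\,e \]
of $\G_R^\infty$. It has the endpoints of $\alpha e$, and $\omega(\pi)\leq\omega(\alpha e)$. A piece with index $c$ lies within $[h-d+cs,\,h+cs]$, and $\eta,\eta'$ lie within $[h-d,h]$. The piece $\tau_{q-1}$ reaches position $H$. Split $\pi=\pi_1\pi_2\pi_3$ at its first and last visits to position $n$.
\begin{itemize}
\item The path $\pi_1$ is a prefix of $\alpha'\eta\mu_0\cdots\mu_{q-1}\tau_{q-1}$. During a piece with index $c$, its position is at least $h-d+cs$, and all earlier positions are at most $h+cs$. The same holds for $\eta$ with $c=0$. So $\pi_1$ is a right sweep, and it is respected by Claim~1.
\item Only the pieces with index $q-1$ can reach position $n$. Hence $\pi_2$ lies within $[H-d,H]\subseteq[n-d,n+d]$, and it is respected by $(*)$.
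\item The path $\pi_3$ is a suffix of $\tau_{q-1}\mu'_{q-1}\cdots\mu'_0\eta'e$. It stays at positions at most $n$, and all its vertices except the last have positions at least $h-d\geq1$. By the mirror image of the first argument, it is a left sweep. So $\pi_3\beta'$ is respected, by the induction hypothesis.
\end{itemize}
Thus $\pi\beta'$ is respected, and therefore so is $\alpha\beta$.
\qed

\section{Remaining Proofs from Section~\ref{sec:closed}}

\proofof{Lemma~\ref{lem:approx}}
Each finite entry carries a label and a {\em level} $\ell\geq0$, such that $0\leq a_{uv}-b_{uv}<2^\ell$. Initially there is one label, with $\xi_u=-2^w$ and $\eta_v=0$, and all levels are $w+1$.

A {\em candidate} is a tuple $(p,q,\ell,i)$ with $a_{pq}$ finite, $1\leq\ell\leq w+1$ and $-4\leq i\leq3$. It {\em captures} an entry $(u,v)$ of level $\ell$ if $a_{uq}$ and $a_{pv}$ are finite and
\[ 0\leq a_{uv}-(a_{uq}+a_{pv}-a_{pq}+i2^{\ell-1})<2^{\ell-1}. \]
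While some candidate captures at least $m^2/r^3$ entries, create a new label with
\[ \xi_u=a_{uq}-a_{pq}+i2^{\ell-1},\qquad\eta_v=-a_{pv}, \]
using $0$ for the coordinates in which an infinite entry occurs. Give this label and the level $\ell-1$ to the captured entries. The sum of all levels is initially at most $(w+1)m^2$, so there are at most $(w+1)r^3$ iterations. This proves the first property and the bounds on $K$ and on the time.

Now fix a solution, with slacks $s_{uv}=a_{uv}-x_u+y_v\geq0$. An exceptional entry of level $\ell$ has $s_{uv}<a_{uv}-b_{uv}<2^\ell$; in particular $\ell\geq1$. Suppose that there are $e$ exceptional entries of level $\ell$. By two applications of the Cauchy--Schwarz inequality, there are at least $e^4/m^4$ tuples $(u,v,p,q)$ for which $(u,v)$, $(u,q)$, $(p,v)$ and $(p,q)$ are all among them. For such a tuple,
\[ |a_{uv}-a_{uq}-a_{pv}+a_{pq}|=|s_{uv}-s_{uq}-s_{pv}+s_{pq}|<2^{\ell+1}. \]
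Hence one of the eight candidates $(p,q,\ell,i)$ captures $(u,v)$. Since the algorithm has stopped, $e^4/m^4\leq e\cdot8m^2/r^3$, that is, $e\leq2m^2/r$. Summing over the levels gives the second property.
\qed

\proofof{Lemma~\ref{lem:share}}
Let $m=\lceil N^\delta\rceil$, for a small constant $\delta>0$ chosen below, and let $t=\lfloor m^{1/200}\rfloor$. If $t<2$, then $N$ is bounded, and we write out the conjunction with $t=2$. Otherwise, note that $\log^3N=O(t)$. Our formula has $N^{O(1)}$ variables, so a variable name takes $O(\log N)$ bits. After increasing $w$ by a constant factor, assume that the constants of $\phi$ have absolute value less than $2^w$.

Cut the matrix of $\phi$ into $O(N^2/m^2)$ blocks of dimension $m\times m$, padding with $\infty$. For a block $(a_{uv})$, we construct a formula of size $O(m^2w)$ stating that the given pairs $(x^j,y^j)$, $1\leq j\leq t$, are all solutions. This takes time $(mw)^c$, for an absolute constant $c$. Taking $\delta=\min(1/2,\varepsilon/c)$ and conjoining the formulas of all blocks then proves the lemma.

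If $w\geq t^2$, introduce a variable for each finite $a_{uv}$, equate it to its value, and write the $t$ copies of the block using these variables. The size is $O(m^2w+tm^2\log N)=O(m^2w)$.

From now on, let $w<t^2$. Apply Lemma~\ref{lem:approx} with $r=t^8$. Then $K=O(t^{26})$, and every solution has at most $2m^2/t^6$ exceptional entries. Put
\[ \Lambda=Kt^6,\qquad D=tK\Lambda=O(t^{59}),\qquad E=\lceil4m^2/t^6\rceil+Km=O(m^2/t^6). \]
The formula has four parts, and all its auxiliary variables are existentially quantified.

\smallskip\noindent{\em (a) Buckets.}
For each $j$ and each label $\kappa$, introduce thresholds $\theta^{j\kappa}_0\leq\dots\leq\theta^{j\kappa}_\Lambda$ and bucket numbers $\alpha_u^{j\kappa},\beta_v^{j\kappa}\in\{1,\dots,\Lambda\}$. For all $u,v$ and $1\leq i\leq\Lambda$, require
\[ \alpha_u^{j\kappa}=i\ \Rightarrow\ \theta^{j\kappa}_{i-1}\leq x_u^j-\xi_u^\kappa\leq\theta^{j\kappa}_i,\qquad
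\beta_v^{j\kappa}=i\ \Rightarrow\ \theta^{j\kappa}_{i-1}\leq y_v^j-\eta_v^\kappa\leq\theta^{j\kappa}_i. \]
This part has size $O(mDw)=O(m^2)$. A finite entry $(u,v)$ with label $\kappa$ is {\em unsafe for $j$} if $\beta_v^{j\kappa}\leq\alpha_u^{j\kappa}$. Every other finite entry satisfies $x_u^j-y_v^j\leq b_{uv}\leq a_{uv}$.

If $(x^j,y^j)$ is a solution, the buckets can be chosen so that at most $E$ entries are unsafe for $j$. To see this, for each $\kappa$ sort the $2m$ numbers $x_u^j-\xi_u^\kappa$ and $y_v^j-\eta_v^\kappa$ in increasing order, putting the former first in case of a tie. Cut the list into $\Lambda$ consecutive buckets, each with at most $\lceil2m/\Lambda\rceil$ members. An unsafe entry is either exceptional or has both its numbers in the same bucket. There are at most $Km\lceil2m/\Lambda\rceil\leq2m^2/t^6+Km$ entries of the second kind, and the bound follows.

\smallskip\noindent{\em (b) Counting.}
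Number the triples $(j,\kappa,i)$ bijectively by $e(j,\kappa,i)\in\{0,\dots,D-1\}$. Introduce variables $g_v^{j\kappa i}$, constrained to be $1$ if $\beta_v^{j\kappa}\leq i$ and $0$ otherwise. Introduce also variables $X_{v\kappa}$, and variables $c_u^{j\kappa i}\in\{0,\dots,m\}$. Require, for all $v,\kappa$ and all $u$ respectively,
\begin{align*}
X_{v\kappa}&=\sum_{j,i}(m+1)^{e(j,\kappa,i)}\,g_v^{j\kappa i},\\
\sum_{v:\,a_{uv}<\infty}X_{v,\kappa(u,v)}&=\sum_{j,\kappa,i}(m+1)^{e(j,\kappa,i)}\,c_u^{j\kappa i}.
\end{align*}
By uniqueness of expansions in base $m+1$, these equations say exactly that $c_u^{j\kappa i}$ is the number of $v$ with $\kappa(u,v)=\kappa$ and $\beta_v^{j\kappa}\leq i$. For each $u,j,\kappa$, a case distinction on $i=\alpha_u^{j\kappa}$ copies the corresponding count into a new variable. Let $U^j$ be the sum of these variables over $u$ and $\kappa$. It is the number of entries that are unsafe for $j$.

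The left-hand sides of the second family of equations contain at most $m^2$ variable names in total. Everything else has size $O(mD^2\log N)=O(mt^{119})$. So this part has size $O(m^2w)$.

\smallskip\noindent{\em (c) Listing.}
For each $j$, require $U^j\leq E$ and introduce $E$ {\em slots}. A slot has variables $u,v\in\{1,\dots,m\}$ and variables for the six values
\[ a_{uv},\quad\kappa=\kappa(u,v),\quad x_u^j,\quad y_v^j,\quad\alpha_u^{j\kappa},\quad\beta_v^{j\kappa}. \]
Part (d) ensures that these values are correct in the first $U^j$ slots. For these slots, require that the pairs $(u,v)$ be strictly increasing in lexicographic order, that each be a finite entry unsafe for $j$, and that each satisfy $x_u^j-y_v^j\leq a_{uv}$. The list then contains every unsafe entry, since it has the right number of distinct ones.

Consequently, (a)--(c) imply that all pairs $(x^j,y^j)$ are solutions. Conversely, if they are solutions, then (a)--(c) can be satisfied using the buckets constructed in (a). There are $tE=O(m^2/t^5)$ slots, and in this part each takes $O(w)$ bits.

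\smallskip\noindent{\em (d) Fetching.}
Encode a finite entry by $\kappa(u,v)+(K+1)(a_{uv}+2^w)$, and an infinite one by $0$. These codes are less than $Z=(K+1)2^{w+1}$ and have $O(w)$ bits. List them in row order, and pack each group of $t$ consecutive codes into one constant in base $Z$. Form a table, with consecutive addresses, from these $\lceil m^2/t\rceil$ constants and the $O(tKm)$ variables $x_u^j,y_v^j,\alpha_u^{j\kappa},\beta_v^{j\kappa}$. Writing the table takes $O(m^2w)$ bits.

Each slot makes five queries to the table, a query being a pair of variables for an address and a value. The first query fetches the group that contains the code of $(u,v)$. The address of this group and the offset within it are the quotient and remainder of $m(u-1)+v-1$ by $t$. The slot expands the fetched value into $t$ digits in base $Z$ and selects one by a case distinction on the offset. It then recovers $\kappa$ and $a_{uv}$ by division by $K+1$; the entry is finite if and only if $\kappa\geq1$. The other four queries have addresses that are linear in $u,v,\kappa$. All these conditions are imposed only on the first $U^j$ slots for each $j$. They take $O(t^2w)=O(t^4)$ bits per slot, and $O(m^2/t)$ bits in total.

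Finally, all queries are checked together. Require their addresses to be in range. Feed the address--value pairs of the table and of the queries into a sorting network ordered by address. Require that adjacent outputs with equal addresses have equal values. This holds if and only if every query has the value stored at its address. There are $O(m^2/t)$ inputs, so Batcher's network \cite{batcher} has $O((m^2/t)\log^2m)$ comparators. A comparator takes a constant number of atoms, however large the integers passing through it are. The network therefore has size $O((m^2/t)\log^3N)=O(m^2)$.

The four parts have total size $O(m^2w)$, and can be written in time polynomial in $m$ and $w$.
\qed

\section{Remaining Proofs from Section~\ref{sec:oct}}

\proofof{Lemma~\ref{lem:oct}}
A run of $R$ gives a run of $\overline R$. For the converse, let $g$ be an integer valuation of $\G_{\overline R}^n$ that satisfies all edges, with values $\overline\x$ at position $0$ and $\overline{\x'}$ at position $n$. For a vertex $v$, let $v^*$ be the opposite literal at the same position. Every edge from $u$ to $v$ has a mirror edge from $v^*$ to $u^*$ of the same weight. Hence
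\[ f(v)=\tfrac12\,(g(v)-g(v^*)) \]
also satisfies all edges. Moreover $f(v^*)=-f(v)$, and $f=g$ at positions $0$ and $n$. It remains to round $f$ to integers while preserving these properties.

Let $V$ be the set of vertices at which $f$ is not an integer. An edge from $u$ to $v$ is {\em tight} if $f(u)-f(v)$ equals its weight. Regard the members of $V$ as Boolean literals, with $v^*$ the negation of $v$, and regard the tight edges within $V$ as implications. They are closed under contraposition. Such a system is satisfiable unless some $v$ and $v^*$ lie on a common cycle \cite{apt}.

Suppose that there is such a cycle. Its weight is $0$, and its part from $v$ to $v^*$ has the odd weight $2f(v)$. Since $\overline R$ is balanced, we can shift the cycle to the left until it visits position $0$. The shifted cycle still has weight $0$, so all its edges are tight. If $u$ is the shifted copy of $v$, then $2f(u)$ equals the same odd weight. Since edge weights are integers, $f$ is not an integer at any vertex of the shifted cycle. This contradicts the fact that $f=g$ at position $0$.

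So there is a satisfying assignment. Add $1/2$ to $f$ at the true members of $V$, and subtract $1/2$ at the false ones. Opposite literals keep opposite values. A tight edge within $V$ remains satisfied, because of its implication. Any other edge within $V$ has slack at least $1$, and an edge with exactly one endpoint in $V$ has slack at least $1/2$. All edges therefore remain satisfied, and we obtain an integer run of $R$ of length $n$ from $\x$ to $\x'$.
\qed

\end{document}
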